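\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\diag}{diag}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\hE}{\widehat{E}}
\newcommand{\oW}{\overline{W}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\act}[2]{{}^{#1}#2}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}

\title[Normality inside a sandwich]{Overgroups of subsystem subgroups:\\ a short proof of normality inside a sandwich}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

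\begin{abstract}
A net of ideals $\sigma$ in a commutative ring determines an elementary subgroup $\hE(\sigma)$ of a Chevalley group and a subalgebra of the Chevalley algebra, with stabiliser $S(\sigma)$. Gvozdevsky proved that $\hE(\sigma)$ is normal in $S(\sigma)$ under a condition on the underlying root subsystem. We give a short proof under the same condition. The main new observation is that, for a well chosen system of positive roots, the Gauss factors of an element of $S(\sigma)$ lie in $S(\sigma)$ themselves.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Delta$ be a large subsystem of a root system $\Phi$. In \cite{G2A1} Gvozdevsky showed, under suitable assumptions, that every overgroup of $E(\Delta,R)$ in the Chevalley group $G(\Phi,R)$ lies between two groups $E(\sigma)$ and $S(\sigma)$ attached to a net of ideals $\sigma$. In \cite{G} he enlarged $E(\sigma)$ to a group $\hE(\sigma)$ by adjoining transvections, and proved that $\hE(\sigma)$ is normal in $S(\sigma)$ \cite[Theorem 3]{G}. Here we reprove this theorem in full generality (Theorem~\ref{normal}). The results of \cite{G} on the quotient group are not discussed.

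The only earlier proof known to us is the original one. Much of it is devoted to describing $S(\sigma)$ over a local ring. The congruence subgroup of the Jacobson radical is handled by induction on nilpotent ideals, the Krull intersection theorem and a reduction to Noetherian rings. The residue field is handled by arguments with identity components of algebraic groups, adapted from \cite{G2A1}. The two descriptions are then glued together. After that one finds generators for relative elementary net subgroups, and uses them to clear denominators.

We obtain the local description in one step (Theorem~\ref{gauss}), with no separate treatment of fields or radicals. We choose the positive roots by a maximality condition, and use the fact that a surjective endomorphism of a finitely generated module is injective. The closest result of this kind before \cite{G2A1,G} is the Gauss decomposition of Vavilov and Plotkin \cite{VP}. It concerns a net subgroup that is in general smaller than $S(\sigma)$, and we do not use it. We also do without relative subgroups and their generators. A single lemma on conjugation by a root element is enough (Lemma~\ref{conj}).

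The remaining ideas are known. As in \cite{G}, the overall scheme is the localisation and patching method of Quillen and Suslin, which Taddei \cite{T} applied to Chevalley groups. Raising an auxiliary variable to a power, splitting off the constant term and removing torsion by a dilation are standard parts of this method; see \cite{AS}. The coefficient inspected in Lemma~\ref{unip} is the one used in \cite{G} for ideals of square zero. Lemma~\ref{sp} is due to Kopeiko \cite{K}; we include a proof.

Notation and the textbook facts we rely on are collected in \S\ref{notation}, and the theorems are stated in \S\ref{statements}. They are proved in \S\S\ref{sgauss}--\ref{snormal}. No result of \cite{G2A1} or \cite{G} is used.

\section{Basic notation}\label{notation}

\subsection{Root systems and Chevalley groups}

Rings are commutative and unital. We write $\act{g}{h}=ghg^{-1}$ and $[g,h]=ghg^{-1}h^{-1}$.

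Fix a reduced irreducible root system $\Phi$ with Weyl group $W$, a subsystem $\Delta$, and a Chevalley--Demazure group scheme $G=G(\Phi,-)$ of any isogeny type, with split maximal torus $T$ and root elements $x_\gamma(\xi)$. For a subsystem $\Psi$, the elements $x_\gamma(\xi)$ with $\gamma\in\Psi$, $\xi\in R$ generate the group $E(\Psi,R)$. For a system of positive roots $P$, those with $\gamma\in P$ generate the group $U_P(R)$. The height with respect to $P$ is denoted by $\hgt_P$. Let $\oW$ be the group generated by all $x_\gamma(1)x_{-\gamma}(-1)x_\gamma(1)$. Every $n\in T(R)\oW$ represents an element $w\in W$.

We use the following standard facts; see \cite[Part II, Chapter 1]{J}, and \cite[Theorem 5.2.2]{C} for the constants in (G3).

\begin{itemize}
\item[(G1)] For any fixed order on $P$, each element of $U_P(R)$ has a unique expression $\prod_{\gamma\in P}x_\gamma(\xi_\gamma)$.

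\item[(G2)] Multiplication identifies $U_P\times U_{-P}\times T$ with an open subscheme of $G$, the big cell, whose right translates by $\oW$ cover $G$. Hence $G(R)=U_P(R)U_{-P}(R)T(R)\oW$ if $R$ is local.

\item[(G3)] For $\beta\ne\pm\alpha$ we have
$$
[x_\beta(\eta),x_\alpha(\xi)]=\prod_{i,j>0,\ i\alpha+j\beta\in\Phi}x_{i\alpha+j\beta}(C_{ij}\xi^i\eta^j),
$$
with integers $C_{ij}$ and factors ordered by $i+j$. If $\beta-\alpha\notin\Phi$, then all $C_{i1}=\pm1$.

\item[(G4)] Let $\ph_\gamma\colon\SL_2\to G$ be the homomorphism that takes the upper and lower unitriangular matrices with entry $\xi$ to $x_{\gamma}(\xi)$ and $x_{-\gamma}(\xi)$. If $\beta\ne\pm\gamma$, then every commutator $[x_\beta(\xi),\ph_\gamma(b)]$ lies in $U_P(R)$ for some $P$. Indeed, a linear form that is zero on $\gamma$ and positive on $\beta$ defines a parabolic subgroup containing $\ph_\gamma(b)$, whose unipotent radical contains $x_\beta(\xi)$.
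\end{itemize}

\subsection{Lie algebras}

Let $L=D\oplus\bigoplus_{\gamma\in\Phi}Re_\gamma$ be the Chevalley algebra over $R$, with toric subalgebra $D$ and structure constants given by $[e_\alpha,e_\gamma]=c_{\alpha,\gamma}e_{\alpha+\gamma}$. We give $D$ weight $0$ and $e_\gamma$ weight $\gamma$. The adjoint action of $g\in G(R)$ is written $l\mapsto\act{g}{l}$.

The element $x_\gamma(\xi)$ acts as $\sum_{i\ge0}\xi^i(\operatorname{ad}e_\gamma)^i/i!$, where the divided powers are defined over $\Z$, and the $i$-th term shifts weights by $i\gamma$. The image of $\ph_\gamma$ preserves the sum of the weight spaces in each coset of $\Z\gamma$. An element $n\in T(R)\oW$ representing $w$ preserves $D$ and maps $Re_\gamma$ onto $Re_{w\gamma}$.

\subsection{Transvections}

For $\alpha\in\Phi$ and $\xi,\zeta,\eta\in R$ put
$$
t_\alpha^{\zeta,\eta}(\xi)=\ph_\alpha\left(e+\xi\begin{pmatrix}\zeta\\ \eta\end{pmatrix}\begin{pmatrix}-\eta&\zeta\end{pmatrix}\right).
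$$
This is additive in $\xi$, and we have $t_\alpha^{1,0}(\xi)=x_\alpha(\xi)$ and $t_\alpha^{s\zeta,s\eta}(\xi)=t_\alpha^{\zeta,\eta}(s^2\xi)$. For $b\in\SL(2,R)$, matrix multiplication gives
\begin{equation}\label{slconj}
\act{\ph_\alpha(b)}{t_\alpha^{\zeta,\eta}(\xi)}=t_\alpha^{\zeta',\eta'}(\xi),\qquad\text{where }\begin{pmatrix}\zeta'\\ \eta'\end{pmatrix}=b\begin{pmatrix}\zeta\\ \eta\end{pmatrix}.
\end{equation}
If $n\in T(R)\oW$ represents $w$, then $\act{n}{\ph_\alpha(b)}=\ph_{w\alpha}(\act{\diag(\eps,1)}{b})$ for some $\eps\in R^*$ depending only on $n$ and $\alpha$. Thus
\begin{equation}\label{nconj}
\act{n}{x_\alpha(\xi)}=x_{w\alpha}(\eps\xi),\qquad \act{n}{t_\alpha^{\zeta,\eta}(\xi)}=t_{w\alpha}^{\eps\zeta,\eta}(\eps^{-1}\xi).
\end{equation}

\subsection{Nets and net subgroups}

A \emph{net of ideals} is a family $\sigma=(\sigma_\gamma)_{\gamma\in\Phi}$ of ideals of $R$ with $\sigma_\alpha=R$ for $\alpha\in\Delta$, and $\sigma_\beta\sigma_\gamma\subseteq\sigma_{\beta+\gamma}$ whenever $\beta+\gamma\in\Phi$. It generates a net $\sigma A$ in every $R$-algebra $A$. For roots $\beta\ne\pm\gamma$ we have
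\begin{equation}\label{net}
\sigma_\beta^i\sigma_\gamma^j\subseteq\sigma_{i\beta+j\gamma}\qquad(i,j\ge0,\ i\beta+j\gamma\in\Phi).
\end{equation}
This follows by induction: if $i,j>0$, then $i\beta+j\gamma$ has positive inner product with $\beta$ or $\gamma$, and subtracting that root leaves a root. In particular, $\sigma$ is constant on every $\alpha$-string of roots when $\alpha\in\Delta$.

The objects studied in \cite{G} are
\begin{gather*}
L(\sigma)=D\oplus\bigoplus_{\gamma\in\Phi}\sigma_\gamma e_\gamma,\qquad S(\sigma)=\Stab_{G(R)}(L(\sigma)),\\
E(\sigma)=\langle x_\gamma(\xi):\gamma\in\Phi,\ \xi\in\sigma_\gamma\rangle,\qquad
\hE(\sigma)=\langle E(\sigma),\ t_\alpha^{\zeta,\eta}(\xi):\alpha\in\Delta,\ \xi,\zeta,\eta\in R\rangle.
\end{gather*}
We also put $N(\sigma)=T(R)\oW\cap S(\sigma)$. If $n\in N(\sigma)$ represents $w$, then $\sigma_{w\gamma}=\sigma_\gamma$ for all $\gamma$.

\begin{lem}\label{incl}
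The group $\hE(\sigma)$ is contained in $S(\sigma)$.
\end{lem}

\begin{proof}
The set of generators is closed under inversion, so it suffices to see that each generator maps $L(\sigma)$ into itself. For $x_\gamma(\xi)$ this is clear on the summands of weights $0,\pm\gamma$, and follows from \eqref{net} on the others. A transvection with root $\alpha\in\Delta$ preserves $D\oplus Re_\alpha\oplus Re_{-\alpha}$ and the span of every other $\alpha$-string, and $\sigma$ is constant on such a string.
\end{proof}

\section{Statements of the main results}\label{statements}

From now on we impose the standing hypothesis of \cite{G}:
\begin{equation}
\text{every }\gamma\in\Phi\setminus\Delta\text{ admits }\alpha\in\Delta\text{ with }\alpha+\gamma\in\Phi\text{ and }c_{\alpha,\gamma}\in R^*.\tag{$*$}
\end{equation}
It is inherited by all $R$-algebras. Let $\sigma$ be any net of ideals in $R$.

\begin{thm}\label{gauss}
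If $R$ is local, then $S(\sigma)=E(\sigma)N(\sigma)$.
\end{thm}

\begin{thm}\label{normal}
For arbitrary $R$, the subgroup $\hE(\sigma)$ is normal in $S(\sigma)$.
\end{thm}

These are Theorems 2 and 3 of \cite{G}. Theorem 1 of \cite{G} is not needed, but it comes out as a by-product at the end of \S\ref{sgauss}.

\section{The proof of Theorem \ref{gauss}}\label{sgauss}

In the next two lemmas $R$ need not be local.

\begin{lem}\label{factors}
There is a system of positive roots $P$ with the following property. If $u\in U_P(R)$, $v\in U_{-P}(R)$, $n\in T(R)\oW$ and $uvn\in S(\sigma)$, then $u,v,n\in S(\sigma)$.
\end{lem}

\begin{proof}
For every system of positive roots $P$ and every $k\in\Z$ consider the finitely generated $R$-module
$$
Q_k(P)=\bigoplus_{\gamma\in\Phi,\ \hgt_P\gamma\le k}R/\sigma_\gamma.
$$
Write $P'\succeq P$ if for every $k$ there exists a surjective homomorphism $Q_k(P')\to Q_k(P)$. This is a preorder on a finite set. Choose $P$ maximal, so that $P'\succeq P$ implies $P\succeq P'$.

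Grade $L$ by $\hgt_P$, with $D$ in degree $0$. Then $u$ changes a homogeneous element only by terms of higher degree, and $v$ only by terms of lower degree. In particular, $u$ preserves $L_{>k}$ and $v$ preserves $L_{\le k}$. Let $n$ represent $w$, and put
$$
L'=\act{n}{L(\sigma)}=D\oplus\bigoplus_{\gamma\in\Phi}\sigma_\gamma e_{w\gamma},\qquad M=\act{v}{L'}=\act{u^{-1}}{L(\sigma)}.
$$
Consider the natural surjection
$$
\pi_k\colon L_{\le k}/(L_{\le k}\cap M)\longrightarrow L/(L_{>k}+M).
$$
The action of $v^{-1}$ identifies its source with $L_{\le k}/(L_{\le k}\cap L')\cong Q_k(w^{-1}P)$. The action of $u$ identifies its target with $L/(L_{>k}+L(\sigma))\cong Q_k(P)$. Hence $w^{-1}P\succeq P$, and by maximality there are surjections in the opposite direction as well. A surjective endomorphism of a finitely generated module over a commutative ring is injective \cite[Theorem 2.4]{M}. Therefore every $\pi_k$ is injective.

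For $l\in M$, the projection of $l$ to $L_{\le k}$ lies in $L_{>k}+M$. By injectivity of $\pi_k$ it lies in $M$. So $M$ is a graded submodule.

A homogeneous $l\in M$ is a component of $\act{u}{l}\in L(\sigma)$, and a homogeneous $l\in L(\sigma)$ is a component of $\act{u^{-1}}{l}\in M$. Since both modules are graded, $M=L(\sigma)$. The same argument with $v$ gives $M=L'$. Thus each of $u$, $v$, $n$ stabilises $L(\sigma)$.
\end{proof}

\begin{lem}\label{unip}
Let $P$ be any system of positive roots, and let $u=\prod_{\gamma\in P}x_\gamma(\xi_\gamma)$, with factors in order of nondecreasing height. If $u\in S(\sigma)$, then $\xi_\gamma\in\sigma_\gamma$ for all $\gamma\in P$.
\end{lem}

\begin{proof}
Suppose not, and let $\gamma$ be the first root with $\xi_\gamma\notin\sigma_\gamma$. By Lemma~\ref{incl} we may cancel the preceding factors, so that only roots of height at least $\hgt_P\gamma$ remain. Since $\gamma\notin\Delta$, we can take $\alpha$ as in $(*)$. The root $\gamma$ is not a sum of two or more of the remaining roots, so the coefficient of $e_{\alpha+\gamma}$ in $\act{u}{e_\alpha}$ is $-c_{\alpha,\gamma}\xi_\gamma$. But $\act{u}{e_\alpha}\in L(\sigma)$, whence $\xi_\gamma\in\sigma_{\alpha+\gamma}=\sigma_\gamma$, a contradiction.
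\end{proof}

To deduce Theorem~\ref{gauss}, take $P$ from Lemma~\ref{factors} and write a given $g\in S(\sigma)$ as $uvn$ by (G2). Lemma~\ref{factors} gives $n\in N(\sigma)$ and $u,v\in S(\sigma)$, and Lemma~\ref{unip} gives $u,v\in E(\sigma)$. The opposite inclusion holds by Lemma~\ref{incl}.\qed

\begin{rem*}
Let $R$ be arbitrary, and let $g\in S(\sigma)$ be trivial modulo the Jacobson radical $J$. Then $g$ maps all closed points of $\Spec R$ into the big cell, so $g=uvn$ with $n\in T(R)$. By uniqueness, all three factors are trivial modulo $J$. The two lemmas now show that the coordinates of $u$ and $v$ lie in the ideals $\sigma_\gamma\cap J$. This is \cite[Theorem 1]{G}.
\end{rem*}

\section{One-parameter subgroups}\label{sone}

Here $R$ is arbitrary and $z$ is a variable. Let $X(\sigma)\subseteq G(R[z])$ consist of the elements
$$
x_\gamma(\xi z)\quad(\gamma\in\Phi,\ \xi\in\sigma_\gamma),\qquad t_\gamma^{\zeta,\eta}(\xi z)\quad(\gamma\in\Delta,\ \xi,\zeta,\eta\in R).
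$$
We call $\gamma$ the root of such an element $x=x(z)$. Each $x$ is additive in $z$, the set $X(\sigma)$ is closed under inversion, and the values $x(1)$ are the generators of $\hE(\sigma)$. Put
\begin{align*}
H&=\langle x(z^i):x\in X(\sigma),\ i\ge1\rangle,\\
K&=\{h(z)\in G(R[z]):h(z^m)\in H\text{ for some }m\ge1\}.
\end{align*}
The substitutions $z\mapsto z^m$ map $H$ into itself, so $K$ is a group containing $H$. All its elements are trivial at $z=0$.

\begin{lem}\label{conj}
The group $E(\sigma)$ normalises $K$.
\end{lem}

\begin{proof}
Let $a=x_\beta(\theta)$ with $\theta\in\sigma_\beta$. It suffices to show that $\act{a}{x(z^4)}\in H$ for all $x\in X(\sigma)$, because then $h(z^m)\in H$ implies $\act{a}{h(z^{4m})}\in H$. Let $\gamma$ be the root of $x$. In the first three cases we show that $\act{a}{x}\in H$, and hence that $\act{a}{x(z^i)}\in H$ for all $i\ge1$.

\begin{enumerate}
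\item[(a)] $\beta=\gamma\notin\Delta$. Then $a$ commutes with $x$.

\item[(b)] $\beta=\pm\gamma\in\Delta$. Then $\act{a}{x}\in X(\sigma)$ by \eqref{slconj}.

\item[(c)] $\beta\ne\pm\gamma$. By (G4) and Lemma~\ref{incl}, the commutator $[a,x]$ lies in $U_P(R[z])\cap S(\sigma R[z])$ for some $P$. By Lemma~\ref{unip} it equals $\prod_{\delta\in P}x_\delta(f_\delta)$ with $f_\delta\in\sigma_\delta R[z]$. It is trivial at $z=0$, so all $f_\delta(0)=0$ by (G1). Hence $[a,x]\in H$.

\item[(d)] $\beta=-\gamma\notin\Delta$. Here $x=x_\gamma(\xi z)$. Take $\alpha$ as in $(*)$, and let $\delta=\gamma+q\alpha$ be the last root in the $\alpha$-string through $\gamma$. Then $1\le q\le3$ and $\xi\in\sigma_\gamma=\sigma_\delta$. By (G3),
$$
[x_\delta(\xi z^{4-q}),x_{-\alpha}(z)]=\prod_{i,j>0}x_{j\delta-i\alpha}\bigl(C_{ij}\xi^jz^{i+j(4-q)}\bigr).
$$
Since $\delta+\alpha\notin\Phi$, the factor with $(i,j)=(q,1)$ is $x(z^4)^{\pm1}$. Solving for it and using \eqref{net}, we write $x(z^4)$ as a product of elements $x'(z^k)$, where $k\ge1$ and $x'\in X(\sigma)$ has root different from $\gamma$. One of the cases (a)--(c) applies to each $x'$.\qedhere
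\end{enumerate}
\end{proof}

An element of $N(\sigma)$ need not preserve $\Delta$, so it need not permute $X(\sigma)$. To deal with this when there are two root lengths, we use the following fact from \cite{K}.

\begin{lem}\label{sp}
If $\Psi\subseteq\Phi$ is a closed subsystem of type $C_2$, then $t_\beta^{\zeta,\eta}(\xi)\in E(\Psi,R)$ for all $\beta\in\Psi$ and $\xi,\zeta,\eta\in R$.
\end{lem}

\begin{proof}
The maps $\ph_\beta$, $\beta\in\Psi$, factor through a homomorphism $\Sp_4\to G$, so we may work in $\Sp(4,R)$. Let $p_1,p_2,q_2,q_1$ be a symplectic basis for the form $B$, with $B(p_i,q_i)=1$. By (G1), the elementary group $E$ contains all upper and all lower unitriangular symplectic matrices. For $u\in R^4$ let $\tau_u$ be the symplectic map $l\mapsto l+\xi B(u,l)u$.

First we show that $\tau_u\in E$ for $u=ap_1+bp_2+cq_2\in p_1^\perp$. The lower unitriangular symplectic map
$$
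p_1\mapsto u'=p_1+bp_2+cq_2,\qquad p_2\mapsto p_2+cq_1,\qquad q_2\mapsto q_2-bq_1,\qquad q_1\mapsto q_1
$$
conjugates the root element $\tau_{p_1}$ to $\tau_{u'}$, so $\tau_{u'}\in E$. Both $\tau_u$ and $\tau_{u'}$ fix $p_1$, and they agree on $p_1^\perp/Rp_1$. Thus $\tau_u\tau_{u'}^{-1}$ is upper unitriangular, and $\tau_u\in E$.

By \eqref{nconj} it is enough to treat one root of each length. For the long root whose $\SL_2$ acts on $\langle p_2,q_2\rangle$, the transvection is $\tau_{\zeta p_2+\eta q_2}\in E$. For the short root whose $\SL_2$ acts on $\langle p_1,p_2\rangle$, put $u=\zeta p_1+\eta p_2$ and $v=\eta q_1-\zeta q_2$. The transvection is
$$
l\mapsto l+\xi B(v,l)u+\xi B(u,l)v,
$$
which equals $\tau_{u+v}\tau_u^{-1}\tau_v^{-1}$ because $B(u,v)=0$. Here $u\in p_1^\perp$, and $\tau_v$ is lower unitriangular. Finally, the root element $p_1\mapsto p_1-q_2$, $p_2\mapsto p_2-q_1$, $q_i\mapsto q_i$ sends $u+v$ to $u-2\zeta q_2\in p_1^\perp$. So all three factors lie in $E$.
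\end{proof}

\begin{prop}\label{dil}
If $g\in E(\sigma)N(\sigma)$ and $x\in X(\sigma)$, then $\act{g}{x}\in K$.
\end{prop}

\begin{proof}
By Lemma~\ref{conj} we may assume that $g\in N(\sigma)$. Let $g$ represent $w$, and let $\gamma$ be the root of $x$. By \eqref{nconj}, the element $h=\act{g}{x}$ lies in $X(\sigma)$ unless $\gamma\in\Delta$ and $\beta=w\gamma\notin\Delta$. In that case $h$ has the form $t_\beta^{\zeta,\eta}(\xi z)$, and $\sigma_{\pm\beta}=R$.

By $(*)$ there is $\alpha\in\Delta$ with $\alpha+\beta\in\Phi$. Let $\Psi$ be the set of roots $\delta$ in the plane of $\alpha$ and $\beta$ such that $\sigma_\delta=\sigma_{-\delta}=R$. This is a closed subsystem containing $\alpha$, $\beta$ and $\alpha+\beta$, so its type is $A_2$, $G_2$ or $C_2$. Note that $E(\Psi,R)\le E(\sigma)$.

In type $A_2$ the Weyl group of $\Psi$ moves $\beta$ to $\alpha$. In type $G_2$ we have $\Psi=\Phi$, and it moves $\beta$ to $\gamma$. In both cases \eqref{nconj} shows that $h$ is conjugate under $E(\Psi,R)$ to an element of $X(\sigma)$, so $h\in K$ by Lemma~\ref{conj}.

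In type $C_2$, Lemmas \ref{sp} and \ref{conj} give
$$
h\in E(\Psi,R[z])\le\langle H,E(\sigma)\rangle\le K\,E(\sigma).
$$
Setting $z=0$ shows that the factor from $E(\sigma)$ is trivial. So again $h\in K$.
\end{proof}

\section{The proof of Theorem \ref{normal}}\label{snormal}

Fix $g\in S(\sigma)$ and $x\in X(\sigma)$. In view of Lemma~\ref{incl}, we only have to show that $\act{g}{x(1)}\in\hE(\sigma)$. Since $x$ is additive, the set
$$
I=\{\theta\in R:\act{g}{x(\theta r)}\in\hE(\sigma)\text{ for all }r\in R\}
$$
is an ideal. It suffices to find an element of $I$ outside any given maximal ideal $\M$.

Let $y$ be another variable and put $A=R_\M[y]$. The image of $g$ in $G(R_\M)$ stabilises $L(\sigma R_\M)$. So, by Theorem~\ref{gauss}, its image in $G(A)$ lies in $E(\sigma A)N(\sigma A)$. Proposition~\ref{dil}, applied over $A$ to $x(yz)$, gives an equality
$$
\act{g}{x(yz^m)}=\prod_k x_k(z^{i_k})\quad\text{in }G(R_\M[y,z]),
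$$
where $m,i_k\ge1$ and $x_k\in X(\sigma A)$.

Choose $s\in R\setminus\M$ so that each $x_k(s^{i_k}z)$ is the image of some $x'_k\in X(\sigma R[y])$. For root elements this just means clearing denominators. For transvections, the identity $t_\alpha^{\zeta/d,\eta/d}(d^2\xi)=t_\alpha^{\zeta,\eta}(\xi)$ also clears those of $\zeta$ and $\eta$. Now the two elements
$$
\act{g}{x(ys^mz^m)}\qquad\text{and}\qquad\prod_k x'_k(z^{i_k})
$$
of $G(R[y,z])$ agree at $z=0$ and have the same image over $R_\M$. In a faithful matrix representation of $G$, their difference is therefore $zC(y,z)$, where the matrix $C$ is annihilated by some $s'\in R\setminus\M$. Substituting $z=s'$ and $y=r$, we obtain
$$
\act{g}{x\bigl((ss')^mr\bigr)}=\prod_k x'_k\bigl((s')^{i_k}\bigr)\Big|_{y=r}\in\hE(\sigma)\qquad\text{for all }r\in R.
$$
Thus $(ss')^m\in I\setminus\M$, and the theorem is proved.\qed

\begin{thebibliography}{9}

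\bibitem{AS} H.~Apte, A.~Stepanov, \emph{Local-global principle for congruence subgroups of Chevalley groups}, arXiv:1211.3575.

\bibitem{C} R.~W.~Carter, \emph{Simple groups of Lie type}, Wiley, London, 1972.

\bibitem{G2A1} P.~Gvozdevsky, \emph{Overgroups of subsystem subgroups in exceptional groups: $2A_1$-proof}, St.~Petersburg Math.~J. \textbf{32} (2021), no.~6, 1011--1031; arXiv:1910.08011.

\bibitem{G} P.~Gvozdevsky, \emph{Overgroups of subsystem subgroups in exceptional groups: inside a sandwich}, Algebra i Analiz \textbf{34} (2022), no.~4, 47--73; arXiv:2107.01249. Theorem numbers refer to the arXiv version.

\bibitem{J} J.~C.~Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Amer. Math. Soc., Providence, 2003.

\bibitem{K} V.~I.~Kopeiko, \emph{The stabilization of symplectic groups over a polynomial ring}, Math. USSR-Sb. \textbf{34} (1978), no.~5, 655--669.

\bibitem{M} H.~Matsumura, \emph{Commutative ring theory}, Cambridge Univ. Press, Cambridge, 1986.

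\bibitem{T} G.~Taddei, \emph{Normalit\'e des groupes \'el\'ementaires dans les groupes de Chevalley sur un anneau}, Contemp. Math. \textbf{55}, Part II (1986), 693--710.

\bibitem{VP} N.~A.~Vavilov, E.~B.~Plotkin, \emph{Net subgroups of Chevalley groups. II. Gauss decomposition}, Zap. Nauchn. Sem. LOMI \textbf{114} (1982), 62--76.

\end{thebibliography}

\end{document}
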